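\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qpf}[1]{\langle\!\langle #1]]}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A Criterion for Triple Linkage of Quadratic Pfister Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a field $F$ and an integer $n\geq 2$, we prove that every three quadratic $n$-fold Pfister forms over $F$ have a common $(n-1)$-fold Pfister factor if and only if every two have one and $I_q^{n+1}F$ is torsion free. For nonreal $F$, we also prove that $I_q^{n+1}F=0$ if and only if every tight triple of such forms is linked. It follows that if $\chr(F)=2$ and $u(F)\leq 4$, then every three quaternion algebras over $F$ are linked. This answers a question of Chapman, Dolphin and Leep.
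\end{abstract}

\section{Introduction}

Quadratic $n$-fold Pfister forms over a field $F$ are called linked if one quadratic $(n-1)$-fold Pfister form divides them all. Quaternion algebras are called linked if their norm forms are; for division algebras this means having a common separable maximal subfield. In characteristic $2$ one may instead ask for a common bilinear $(n-1)$-fold factor, and this is called inseparable linkage.

Linkage of triples is much more restrictive than linkage of pairs. It was shown in \cite[Theorem 5.1]{Be} that if $F$ is nonreal, $\chr(F)\neq2$, and every three $n$-fold Pfister forms are linked, then $I_q^{n+1}F=0$. The same conclusion was obtained for $\chr(F)=2$ in \cite[Theorems 3.3 and 4.4]{CDL}. For $n=2$, triple linkage implies $\tilde u(F)\leq4$, where $\tilde u$ is the Hasse number, which equals $u(F)$ for nonreal fields (\cite[Corollary 5.8]{Be}, \cite[Corollary 4.5]{CDL}).

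Less was known about the converse. For nonreal $F$ with $\chr(F)\neq2$ and $n=2$, it was proven in \cite[Corollary 5.3]{CDL} and in \cite{Be}. The proof in \cite{CDL} rests on the study of products of three conics in \cite{Pe}, \cite{Si} and \cite{QT}. It leaves open the case of real fields and the case of characteristic $2$, the latter being \cite[Question 5.4]{CDL}. For general $n$, triple linkage was known under stronger hypotheses, such as $u(F(t))\leq2^{n+1}$ (\cite[Corollary 5.4]{Be}; see also \cite{CT}).

In this paper we determine exactly when triple linkage holds. For every field $F$ and every $n\geq2$, \emph{every three quadratic $n$-fold Pfister forms over $F$ are linked if and only if every two are linked and $I_q^{n+1}F$ is torsion free} (Theorem~\ref{main}). For nonreal fields we prove more: $I_q^{n+1}F=0$ if and only if every tight triple is linked (Theorem~\ref{maintight}). This extends \cite[Proposition 5.2]{CDL} to all $n$ and all characteristics. The case $n=2$ settles both cases left open in \cite{CDL}. We also show that three inseparably linked forms are always linked, which for $n=2$ was known up to a cubic field extension \cite[Section 3]{Ch}.

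The proof enlarges a common factor one slot at a time. By the Amer--Brumer theorem, finding the next slot amounts to proving that a certain form over $F(t)$ is isotropic. This passage to $F(t)$ is not new; compare \cite{Si} and \cite[Corollary 5.4]{Be}. We prove the isotropy by a transfer from a quadratic extension. The form $\omega$ used for this purpose is modelled on the additive decompositions of involutions of degree $12$ in \cite{QT}.

\section{Bilinear and Quadratic Pfister Forms}

Fix $n\geq2$. Our general reference is \cite{EKM}. Quadratic forms are nonsingular unless stated otherwise, and $D(q)$ is the set of nonzero values of $q$. The Witt group $W_qF$ of quadratic forms is a module over the Witt ring $WF$ of symmetric bilinear forms, and the two are identified when $\chr(F)\neq2$. Sums and differences of forms are taken in $W_qF$, and $\equiv$ denotes congruence modulo $I_q^{n+1}F$.

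We write $\pf{a_1,\dots,a_m}$ for the bilinear form $\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_m}$. ``Pfister form'' means quadratic Pfister form. In characteristic $2$ these are the forms $\qpf{a_1,\dots,a_{m-1},b}=\pf{a_1,\dots,a_{m-1}}[1,b]$ with $m\geq1$, where $[1,b]=X^2+XY+bY^2$. In other characteristics, $\qf1$ is the $0$-fold Pfister form.

We write $\rho\mid\pi$ if $\pi$ is the product of $\rho$ and a bilinear Pfister form. In that case $\pi\ominus\rho$ is the orthogonal complement of $\rho$ in $\pi$. An element $a\in F^\times$ is a \textbf{$\rho$-slot} of $\pi$ if $\pf a\rho\mid\pi$.

We use the following standard facts (see \cite[Sections 6, 9, 23, 24 and Theorem 17.14]{EKM}). Here $\rho$ and $\pi$ are Pfister forms.
\begin{enumerate}
\item[(F1)] $\pi$ is anisotropic or hyperbolic, and $c\in D(\pi)$ if and only if $\qf c\pi=\pi$. Nonzero anisotropic forms in $I_q^mF$ have dimension at least $2^m$ (the Hauptsatz). Two $m$-fold Pfister forms congruent modulo $I_q^{m+1}F$ are isometric.
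\item[(F2)] If $\qf{b_1,\dots,b_m}\rho$ represents $c\neq0$, it is isometric to some $\qf{c,c_2,\dots,c_m}\rho$.
\item[(F3)] Let $\dim\rho<\dim\pi$. Then $\rho\mid\pi$ if and only if $\rho$ is a subform of $\pi$, if and only if $\pi\in WF\cdot\rho$. In this case $a$ is a $\rho$-slot of $\pi$ if and only if $-a\in D(\pi\ominus\rho)$.
\item[(F4)] Two $n$-fold Pfister forms $\alpha,\beta$ are linked if and only if $\alpha+\beta\equiv\gamma$ for an $n$-fold Pfister form $\gamma$. In this case $\alpha-\beta=\qf h\gamma$ for some $h\in F^\times$. Moreover, any common Pfister factor of $\alpha$ and $\beta$ of fold less than $n$ divides a common $(n-1)$-fold factor, and hence divides $\gamma$.
\item[(F5)] (Amer--Brumer) Two possibly singular quadratic forms $q_1,q_2$ on the same space have a common nontrivial zero if and only if $v\mapsto q_1(v)+tq_2(v)$ is isotropic over $F(t)$.
\item[(F6)] If $q_1,q_2$ have positive dimension and the class $q_1-q_2$ contains a form of dimension less than $\dim q_1+\dim q_2$, then $D(q_1)\cap D(q_2)\neq\emptyset$.
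\end{enumerate}

The next notion is from \cite{CGV}.

\begin{defn}
A triple of $n$-fold Pfister forms is \textbf{tight} if every element of the subgroup $U$ that it generates in $I_q^nF/I_q^{n+1}F$ is the class of an $n$-fold Pfister form. We call it \textbf{proper} if $|U|=8$.
\end{defn}

A tight triple that is not proper is linked, by (F4). For a proper tight triple $\varphi,\psi_1,\psi_2$, we denote the other four Pfister representatives by
\[\psi_3\equiv\psi_1+\psi_2,\qquad\varphi_i\equiv\varphi+\psi_i\quad(i=1,2,3).\]
All seven forms are anisotropic. By (F4), a common factor of three generators of $U$ divides all seven. Note that $\varphi_1,\varphi_2,\varphi_3$ generate $U$, and so do $\varphi,\psi_i,\psi_j$ for $i\neq j$.

\begin{lem}\label{pencil}
Let $\psi_1,\psi_2,\psi_3$ be $n$-fold Pfister forms with $\psi_1+\psi_2+\psi_3\equiv0$. Let $K=F(t)$, let $\ell_1,\ell_2,\ell_3\in K^\times$ have sum $0$, and put $\ell_0=\ell_1\ell_2\ell_3$. Then $\qf{\ell_1,\ell_2,\ell_3}=\qf{-\ell_0}$ in $WK$, and $\sum_{i=1}^3\qf{\ell_i}\psi_i=\qf{-\ell_0}\Pi$ for an $(n+1)$-fold Pfister form $\Pi$ over $K$.
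\end{lem}

\begin{proof}
The first claim follows from $\qf{\ell_1,\ell_2}=\qf{-\ell_3,-\ell_0}$. By (F4) we can write $\psi_1=\pf p\sigma$, $\psi_2=\pf q\sigma$ and $\psi_3=\pf{pq}\sigma$. The sum is then $\qf{-\ell_0,-p\ell_1,-q\ell_2,-pq\ell_3}\sigma$, so we may take $\Pi=\pf{-p\ell_2\ell_3,-q\ell_1\ell_3}\sigma$.
\end{proof}

Let $L=F(\theta)$ be a quadratic field extension, possibly inseparable, with norm $N$. Let $s\colon L\to F$ be the linear map with $s(1)=0$ and $s(\theta)=1$. The transfer $s_*$ kills forms extended from $F$. Using the basis $1,x^{-1}$ and Frobenius reciprocity, we get
\begin{equation}\label{transfer}
s_*(\qf x\mu_L)=\qf{s(x)}\pf{Nx}\mu\qquad(x\in L\setminus F,\ \mu\in W_qF).
\end{equation}
In particular, $s_*(\qf x\mu_L)\equiv\pf{Nx}\mu$ for all $x\in L^\times$ and $\mu\in I_q^{n-1}F$.

Given also $a\in F^\times$, we extend $s$ and $N$ to $L(t)$ and put
\[K=F(t),\qquad f=aN(t-\theta),\qquad\ell(x)=s\bigl(x(t-\theta)\bigr).\]
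The map $\ell$ is an $F$-linear bijection from $L$ onto the polynomials of degree at most $1$. Define $T\colon W_qL\to W_qK$ by $T(\omega)=s_*(\qf{t-\theta}\omega_{L(t)})$. Applying \eqref{transfer} over $K$, together with the identity $\pf{cf}=\pf c+\qf c\pf f$, gives
\begin{equation}\label{T}
T(\qf x\mu_L)-\qf{\ell(x)}\pf{aNx}\mu\in WK\cdot\pf f\mu\qquad(x\in L^\times,\ \mu\in W_qF).
\end{equation}

Finally, let $S(\pi)$ be the set of orderings of $F$ at which the Pfister form $\pi$ is definite. All conditions on signs below are void when $F$ is nonreal, and in particular in characteristic $2$. If $I_q^{n+1}F$ is torsion free, then by Pfister's local-global principle its elements are determined by their signatures. For nonreal $F$ this just says that $I_q^{n+1}F=0$.

\section{Enlarging a Common Factor}\label{enlarge}

In this section $I_q^{n+1}F$ is torsion free, and $\rho$ is an $r$-fold Pfister form with $r\leq n-2$. The symbols $\psi_1,\psi_2,\psi_3$ denote $n$-fold Pfister forms with $\psi_1+\psi_2+\psi_3\equiv0$.

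\begin{lem}\label{pair}
Let $\alpha,\beta$ be linked $n$-fold Pfister forms divisible by $\rho$. Let $a$ be a $\rho$-slot of $\alpha$ that is positive on $S(\beta)\setminus S(\alpha)$. Then $\alpha=\pf a\sigma$ for an $(n-1)$-fold Pfister form $\sigma$ with $\rho\mid\sigma\mid\beta$.
\end{lem}

\begin{proof}
Write $\alpha-\beta=\qf h\gamma$ as in (F4), so that $\rho\mid\gamma$. The set $S(\gamma)$ is the union of $S(\alpha)\setminus S(\beta)$, where $h>0>a$, and $S(\beta)\setminus S(\alpha)$, where $a>0>h$. Hence $\pf{-ah}\gamma=0$ and $\alpha-\beta=\qf{-a}\gamma$. It follows that
\[(\alpha\ominus\pf a\rho)-(\beta\ominus\rho)=\qf{-a}(\gamma\ominus\rho).\]
Since $2^n-2^r<2^{n+1}-3\cdot2^r$, the two forms on the left have a common value $-c\neq0$. Then $\pf{a,c}\rho\mid\alpha$ and $\pf c\rho\mid\beta$. Replace $\rho$ by $\pf c\rho$, and repeat until an $(n-1)$-fold form is reached.
\end{proof}

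\begin{lem}\label{raise}
Let $a_i$ be a $\rho$-slot of $\psi_i$ for $i=1,2,3$, with $a_3$ positive on $S(\psi_1)\setminus S(\psi_3)$. Then there is an $(n-2)$-fold Pfister form $\rho^+$ divisible by $\rho$ such that each $a_i$ is a $\rho^+$-slot of $\psi_i$.
\end{lem}

\begin{proof}
We may assume $r\leq n-3$. By Lemma~\ref{pair}, $\psi_3=\pf{a_3}\sigma$ with $\rho\mid\sigma\mid\psi_1$, and then $\sigma\mid\psi_2$. If $\sigma$ is hyperbolic, so are all the $\psi_i$, and we take $\rho^+$ hyperbolic.

Suppose that $\sigma$ is anisotropic. For $i=1,2$, the form $\psi_i\ominus\rho$ contains $\sigma\ominus\rho$, and it contains $\psi_i\ominus\pf{a_i}\rho$ with codimension $2^r$. So the space of $\sigma\ominus\rho$ has a subspace of codimension at most $2^r$ all of whose values are values of $\psi_i\ominus\pf{a_i}\rho$. As $\dim(\sigma\ominus\rho)\geq3\cdot2^r$, these two subspaces share a nonzero vector. Let $-c$ be its value. Then $\pf c\rho\mid\sigma$, and $a_i$ is a $\pf c\rho$-slot of $\psi_i$ for $i=1,2,3$. Replace $\rho$ by $\pf c\rho$ and repeat.
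\end{proof}

\begin{lem}\label{descent}
Let $L/F$ be a quadratic extension and $\mathfrak b$ a diagonal bilinear form over $L$. Then $\mathfrak b\rho_L$ is isometric to $(\mathfrak c_L\perp\mathfrak d)\rho_L$, where $\mathfrak c$ is diagonal over $F$, $\mathfrak d$ is diagonal over $L$, and $s_*(\mathfrak d\rho_L)$ is anisotropic.
\end{lem}

\begin{proof}
If $s_*(\mathfrak b\rho_L)$ is isotropic, then $\mathfrak b\rho_L$ takes a value in $F$ at a nonzero vector. Isotropic forms are universal, so in any case $\mathfrak b\rho_L$ represents some $c\in F^\times$. Split off $\qf c\rho_L$ by (F2), and use induction on $\dim\mathfrak b$.
\end{proof}

\begin{defn}
Fix a quadratic extension $L/F$ and $a\in F^\times$. A \textbf{$\rho$-frame} for $\psi_1,\psi_2,\psi_3$ is a triple $x_1,x_2,x_3\in L^\times$ with sum $0$ such that $aNx_i$ is a $\rho$-slot of $\psi_i$ for each $i$. It is \textbf{normalized} if $x_3=1$ and $x_1\notin F$. It is \textbf{good} if
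\[\sum_{i=1}^3\qf{\ell(x_i)}\psi_i\in WK\cdot\pf f\rho.\]
\end{defn}

\begin{lem}\label{key}
Suppose that $r=n-2$, and let $x_1,x_2,x_3$ be a normalized $\rho$-frame.
\begin{enumerate}
\item[(1)] There exist $b_1,b_2,b_3\in F^\times$ and $y\in L^\times$ such that, with $\mu_i=\pf{b_i}\rho$ and $b=b_1b_2b_3$, we have $\psi_i=\pf{aNx_i}\mu_i$ and $\pf{aNy,b}\rho=0$.
\item[(2)] For $c_1,c_2,c_3\in F^\times$, let $\omega$ be the orthogonal sum of the forms $\qf{c_ix_i}(\mu_i)_L$. Then $s_*(\qf y\omega)\equiv0$. If $s_*(\qf y\omega)=0$, then $\omega=\qf y\nu_L$ in $W_qL$ for some $\nu\in WF\cdot\rho$ with $\nu-\pf b\rho\in I_q^nF$. In particular $\pf{aNy}\nu\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with any $b_i$ such that $\psi_i=\pf{aNx_i}\mu_i$, and put $\pi=\pf{a,b}\rho$. If $\pi=0$, take $y=1$. Suppose that $\pi$ is anisotropic. Since $x_3=1$,
\[\pf{Nx_1}\mu_1+\pf{Nx_2}\mu_2\equiv\psi_1+\psi_2+\pf a(\mu_1+\mu_2)\equiv\pf a(\mu_1+\mu_2+\mu_3)\equiv\pi.\]
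We have $s(x_2)=-s(x_1)\neq0$, so \eqref{transfer} and (F4) give
\[s_*\bigl(\qf{x_1}(\mu_1)_L+\qf{x_2}(\mu_2)_L\bigr)=\qf{s(x_1)}\bigl(\pf{Nx_1}\mu_1-\pf{Nx_2}\mu_2\bigr)=\qf h\pi\]
for some $h\in F^\times$. By Lemma~\ref{descent}, $\qf h\pi$ is isometric to $s_*(\qf{y,y'}\rho_L)$ for some $y,y'\in L\setminus F$. Thus $\pi$ has a subform similar to $\pf{Ny}\rho$, and $Ny$ is a $\rho$-slot of $\pi$. Now
\[(\pi\ominus\pf a\rho)-(\pi\ominus\pf{Ny}\rho)=\qf{a,-Ny}\rho,\]
so by (F6) there is $w$ with $\pi=\pf{a,w}\rho=\pf{Ny,w}\rho$. Hence $\pf{aNy,w}\rho=0$ and $\pf{a,bw}\rho=0$. Replacing $b_3$ by $b_3bw$ does not change $\psi_3$, and it replaces the square class of $b$ by that of $w$.

(2) We have
\[s_*(\qf y\omega)\equiv\sum_i\pf{N(x_iy)}\mu_i\equiv\sum_i\psi_i+\pf{aNy,b}\rho\equiv0.\]
If this transfer vanishes, Lemma~\ref{descent} gives $\qf y\omega=(\mathfrak c\rho)_L$ with $\dim\mathfrak c=6$. Let $e$ be the signed determinant of $\mathfrak c$, so that $\mathfrak c\rho-\pf e\rho\in I_q^nF$. Since $\qf y\omega-\pf b\rho_L\in I_q^nL$, the $(n-1)$-fold Pfister form $\pf{be}\rho_L$ lies in $I_q^nL$, so it is hyperbolic. Take $\nu=\mathfrak c\rho+\pf{be}\rho$.
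\end{proof}

\begin{prop}\label{good}
If $F$ is nonreal, then every normalized $\rho$-frame is good.
\end{prop}

\begin{proof}
By Lemma~\ref{raise} we may assume $r=n-2$. Apply Lemma~\ref{key} with all $c_i=1$. As $I_q^{n+1}F=0$, we get $\omega=\qf y\nu_L$ with $\pf{aNy}\nu=0$. By \eqref{T}, modulo $WK\cdot\pf f\rho$ the class $T(\omega)$ is congruent both to $\sum_i\qf{\ell(x_i)}\psi_i$ and to $\qf{\ell(y)}\pf{aNy}\nu=0$.
\end{proof}

\begin{prop}\label{step}
Let $\varphi,\psi_1,\psi_2$ be a proper tight triple divisible by $\rho$, and suppose that it has no common $\rho$-slot. Let $g$ be a $\rho$-slot of $\varphi$ that is positive outside $S(\varphi)$, and put $\xi=\varphi\ominus\pf g\rho$.
\begin{enumerate}
\item[(1)] The form $\psi_3$ has a $\rho$-slot $a$ with $-a\in D(\xi)$.
\item[(2)] For every such $a$, there is a quadratic extension $L/F$ such that $-aN$ is the restriction of $\xi$ to a plane, and $\psi_1,\psi_2,\psi_3$ have a normalized $\rho$-frame.
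\item[(3)] For these $a$ and $L$, no $\rho$-frame is good.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{pair}, $\varphi=\pf g\tau_i$ with $\rho\mid\tau_i\mid\psi_i$ for $i=1,2,3$. Then $\xi=\pf g(\tau_i\ominus\rho)$. So the space of $\xi$ has a subspace $Z_i$ of half its dimension such that $-\xi(z)$ is a $\rho$-slot of $\psi_i$ for all nonzero $z\in Z_i$. This proves (1).

(2) For every nonzero vector $z$, the element $-\xi(z)$ is a $\rho$-slot of $\varphi$. Since there is no common $\rho$-slot, $Z_1\cap Z_2=0$. Choose $z_3$ with $\xi(z_3)=-a$, and write $-z_3=z_1+z_2$ with $z_i\in Z_i$. Both $z_1$ and $z_2$ are nonzero, since otherwise $a$ would be a common $\rho$-slot. The plane that they span is anisotropic. We may therefore identify it with a quadratic extension $L$ in such a way that $z_3$ becomes $1$ and $\xi$ becomes $-aN$. The vectors $z_1,z_2,z_3$ then form a normalized frame.

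(3) Suppose that $x_1,x_2,x_3$ is a good frame. The elements $x_1,x_2$ are linearly independent over $F$, since otherwise $aNx_1$ would be a common $\rho$-slot. So, with $\ell_i=\ell(x_i)$, we have $K=F(\ell_2/\ell_1)$. Let $\Theta$ be the orthogonal sum of the three forms $\qf{\ell_i}(\varphi_i\ominus\rho)$. It has dimension $3\cdot2^n-3\cdot2^r$.

Writing $\psi_i=\pf{p_i}\tau_i$, we find $\varphi_i=\pf{gp_i}\tau_i=\varphi+\qf g\psi_i$. Hence, by Lemma~\ref{pencil},
\[\Theta=\qf{-\ell_0}\bigl((\varphi\ominus\rho)+\qf g\Pi\bigr).\]
Since the frame is good, $\pf f\rho\mid\Pi$. Since $\xi_K$ represents $-f$, we have $\pf{f,g}\rho\mid\varphi_K$, so $(\varphi\ominus\rho)_K$ contains $\qf{-g}\pf f\rho$. This subform cancels against a subform of $\qf g\Pi$. The class of $\Theta$ therefore contains a form of dimension
\[(2^n-2^r)+2^{n+1}-2^{r+2}=3\cdot2^n-5\cdot2^r,\]
and $\Theta$ is isotropic.

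As $\ell_3=-\ell_1-\ell_2$, (F5) gives vectors, not all zero, at which the three anisotropic forms $\varphi_i\ominus\rho$ take the same value. By (F3) this yields a common $\rho$-slot, a contradiction.
\end{proof}

Propositions~\ref{good} and~\ref{step} together give the following.

\begin{cor}\label{nonrealstep}
If $F$ is nonreal, then every proper tight triple divisible by $\rho$ has a common $\rho$-slot. \qed
\end{cor}

\section{Characteristic 2}

In characteristic $2$ there is no $0$-fold Pfister form, so the first common factor needs a separate argument. Let $\chr(F)=2$. Given a Pfister form $\pi$ and a vector $e$ of value $1$, put $\tr(v)=B_\pi(v,e)$, where $B_\pi$ is the polar form.

If $\tr(v)=1$, then $[1,\pi(v)]$ is a subform of $\pi$, and hence a factor. Suppose instead that $\pi$ is anisotropic, $\tr(v)=0$ and $v\notin Fe$. Choose $w$ orthogonal to $v$ with $\tr(w)=1$. Then (F3) shows that $\qpf{\pi(v),\pi(w)}$ divides $\pi$. We call $a$ a bilinear slot of $\pi$ if some $\qpf{a,b}$ divides $\pi$.

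\begin{lem}\label{insep}
Any three forms $\qpf{a,b_1}$, $\qpf{a,b_2}$, $\qpf{a,b_3}$ are linked. Consequently, three inseparably linked $n$-fold Pfister forms are linked.
\end{lem}

\begin{proof}
We may assume that $F$ is infinite, since otherwise the forms are hyperbolic. The $i$th form is divisible by $[1,c_i]$ for every
\[c_i=x_i^2+x_i+b_i+a(u^2+uv_i+b_iv_i^2),\qquad x_i,u,v_i\in F.\]
Put $m=b_2^2+b_2b_3+b_3^2$ and $h=m(b_1+b_2)+b_1^3+b_2^3$. Choose $k\neq0$ with $k^2\neq ah$, and let $\lambda=k/(k^2+ah)$. Take $v_i=\lambda b_i$, $x_1=\lambda k$, $x_2=x_3=0$, and define $u$ by $1+au\lambda=a\lambda^2m$. Then
\[c_i=x_i^2+x_i+au^2+a\lambda^2(mb_i+b_i^3).\]
Now $m(b_2+b_3)=b_2^3+b_3^3$ gives $c_2=c_3$, and $x_1^2+x_1=a\lambda^2h$ gives $c_1=c_2$. The second statement follows by multiplying by a bilinear $(n-2)$-fold Pfister form.
\end{proof}

We need two known results, both under the assumption $I_q^{n+1}F=0$. First, two linked $n$-fold Pfister forms are inseparably linked \cite[Corollary 5.4]{CGV}. Second, if $L/F$ is separable and quadratic, then
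\begin{equation}\label{exact}
I_q^nF\longrightarrow I_q^nL\overset{s_*}{\longrightarrow}I_q^nF
\end{equation}
is exact (compare \cite{AB} and \cite[Section 3]{BCL}). Indeed, by \cite{Ka} the quotient $I_q^{m+1}F/I_q^{m+2}F$ is the cokernel of $\wp\colon\Omega_F^m\to\Omega_F^m/d\Omega_F^{m-1}$. Restriction and trace give an exact sequence $0\to\Omega_F^m\to\Omega_L^m\to\Omega_F^m\to0$ compatible with $d$ and $\wp$. Passing to cokernels gives the graded version of \eqref{exact} in every degree. With the Hauptsatz, this yields $I_q^{n+1}L=0$ and then \eqref{exact}.

\begin{prop}\label{first}
If $\chr(F)=2$ and $I_q^{n+1}F=0$, then every proper tight triple $\varphi,\psi_1,\psi_2$ has a common $1$-fold Pfister factor.
\end{prop}

\begin{proof}
By Lemma~\ref{insep}, we are done whenever three generators of $U$ have a common bilinear slot.

\emph{Step 1: a plane in $\varphi$.} Fix $e$ with $\varphi(e)=1$. The forms $\varphi$ and $\psi_i$ are inseparably linked. So the space of $\varphi$ has a subspace $Z_i$ of dimension $2^{n-1}$ on which $B_\varphi$ vanishes, which contains a vector of value $1$, and which embeds isometrically in $\psi_i$. By Witt's extension theorem we may assume $e\in Z_i$. For $z\in Z_i\setminus Fe$, the value $\varphi(z)$ is a bilinear slot of both $\varphi$ and $\psi_i$.

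The images $\bar Z_i$ in the symplectic space $e^\perp/Fe$ are Lagrangian, of odd dimension $2^{n-1}-1$. If two of them meet nontrivially, we are done. Otherwise $\bar Z_3$ is the graph of an isomorphism $\gamma\colon\bar Z_1\to\bar Z_2$. The bilinear form $B_\varphi(z,\gamma z')$ on $\bar Z_1$ is nondegenerate of odd dimension, so it is not alternating. Hence there are $z_i\in Z_i$ with $z_1+z_2+z_3=0$ and $B_\varphi(z_1,z_2)\neq0$.

Identify their span with $(L,aN)$, where $L/F$ is a separable quadratic extension and $a=\varphi(z_3)$. Let $x_i\in L$ correspond to $z_i$. Then $\psi_i=\pf{aNx_i}\mu_i$ for some $(n-1)$-fold Pfister forms $\mu_i=\mathfrak b_i[1,b_i]$. Put $\ell_i=\ell(x_i)$, and let $\Pi$ be as in Lemma~\ref{pencil}.

\emph{Step 2: the form $\Pi$ is hyperbolic over $K(\sqrt f)$.} The trace is surjective, and $\Tr(y)=N(y+1)+N(y)+N(1)$. So we can write $b_i=\sum_jaNy_{ij}$ with $y_{ij}\in L^\times$. The forms $\nu_{ij}=\mathfrak b_i[1,aNy_{ij}]$ satisfy $\sum_j\nu_{ij}=\mu_i$ and $\pf{aNy_{ij}}\nu_{ij}=0$. Let
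\[\omega=\sum_{i,j}\qf{x_i,y_{ij}}(\nu_{ij})_L\in I_q^nL.\]
Then $s_*\omega\equiv\sum_{i,j}\pf{aNx_i}\nu_{ij}=\sum_i\psi_i\equiv0$. By \eqref{exact}, $\omega=\eta_L$ for some $\eta\in I_q^nF$. By \eqref{T}, modulo $\pf fW_qK$ the class $T(\omega)$ is congruent both to $\sum_i\qf{\ell_i}\psi_i$ and to $\qf{\ell(1)}\pf a\eta=0$. This proves the claim.

It follows that $\Pi$ has orthogonal vectors $e',z'$ of values $1$ and $f$. This is clear if $\Pi$ is hyperbolic. Otherwise, take the two components of an isotropic vector over $K(\sqrt f)$ and use (F1). The plane of Step 1 provides a vector $z\notin Ke$ of $\varphi_K$ that is orthogonal to $e$ and has value $f$.

\emph{Step 3: descent to $F$.} Fix $e_i$ with $\varphi_i(e_i)=1$. Let $V$ be the $F$-space of triples $(v_1,v_2,v_3)$ with $\tr v_1=\tr v_2=\tr v_3$, where $v_i$ lies in the space of $\varphi_i$. Put $\delta=(e_1,e_2,e_3)$. The forms $q_i=\varphi_i(v_i)+\varphi_3(v_3)$, for $i=1,2$, are well defined on $V/F\delta$.

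Let $\Psi$ be the orthogonal sum of the forms $\qf{\ell_i}\varphi_i$. On $V_K$ it takes the values $\ell_1q_1+\ell_2q_2$. The space $V_K$ is the $\Psi$-orthogonal of $\delta$ and $\delta'=(\ell_2e_1,\ell_1e_2,0)$. These two vectors are independent and orthogonal, and they have values $0$ and $\ell_0$.

Since $\varphi_i=\varphi+\psi_i$ in $W_qF$, Lemma~\ref{pencil} and a comparison of dimensions show that $\Psi$ is isometric to $\qf{\ell_0}(\varphi_K\perp\Pi)$. By Witt's extension theorem, the isometry can be chosen to send $\delta$ to $(e,e')$ and $\delta'$ to $(e,0)$. The isotropic vector $(z,z')$ is orthogonal to both and is not a multiple of $(e,e')$. Hence $\ell_1q_1+\ell_2q_2$ is isotropic on $V_K/K\delta$.

By (F5), there is $(v_1,v_2,v_3)\in V\setminus F\delta$ with $\varphi_1(v_1)=\varphi_2(v_2)=\varphi_3(v_3)$. If the common trace is nonzero, scale it to $1$; this gives a common factor $[1,c]$. Suppose that it is zero. If $v_i=\lambda e_i$ for some $i$, then $\varphi_j(v_j+\lambda e_j)=0$ for all $j$, so $(v_1,v_2,v_3)=\lambda\delta$, which is excluded. The common value is therefore a common bilinear slot, and we are done.
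\end{proof}

\begin{thm}\label{nonreal}
Let $F$ be a nonreal field of any characteristic with $I_q^{n+1}F=0$. Then every tight triple of $n$-fold Pfister forms over $F$ is linked.
\end{thm}

\begin{proof}
We may assume that the triple is proper. It has the common factor $\qf1$ if $\chr(F)\neq2$, and a common $1$-fold factor if $\chr(F)=2$. Apply Corollary~\ref{nonrealstep} repeatedly.
\end{proof}

\section{Real Fields}

In this section $F$ is real, $I^{n+1}F$ is torsion free, and every two $n$-fold Pfister forms are linked. Let $\rho$ be an $r$-fold Pfister form with $r\leq n-2$. If $\pi$ is an $n$-fold Pfister form divisible by $\rho$, then linking $\pi$ with $2^{n-r}\times\rho$ gives
\begin{equation}\label{definite}
\pi=\pf b\chi\quad\text{with }\rho\mid\chi\text{ and }S(\chi)=S(\rho).
\end{equation}
For $\rho=\qf1$ this says that $S(\pi)=S(\pf b)$. Taking $\pi=2^{n-2}\times\pf{c,c'}$, we see that the sets $S(\pf c)$ form a Boolean algebra. Thus any choice of signs that depends only on the signs of finitely many given elements is realized by an element of $F^\times$.

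\begin{lem}\label{signs}
\begin{enumerate}
\item[(1)] Let $\pi$ be an $m$-fold Pfister form with $m\leq n$. If $\zeta\in I^{n+1}F$ has signature $0$ outside $S(\pi)$, then $\zeta\in WF\cdot\pi$.
\item[(2)] Let $\pi$ be an $n$-fold Pfister form divisible by $\rho$, and let $k\in F^\times$. Then $\pi$ has a $\rho$-slot with the same signs as $k$ outside $S(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The form $\zeta$ has the same signatures as an integer combination of forms $2^{n-m}\times\pf c\pi$. Hence it equals this combination.

(2) In \eqref{definite}, write $\chi=\pf c\chi_1$ with $\rho\mid\chi_1$, and put $\tau=\pf b\chi_1$. Then $\pi=\pf c\tau$ and $S(\tau)=S(\pi)$. Choose $k'$ positive on $S(\tau)$ and with the signs of $kc$ elsewhere. It suffices to find $m\in D(\tau)$ with the signs of $k'$, since then $\pi=\pf{cm}\tau$.

If $\pi'=\pf{k'}\tau$ is hyperbolic, take $m=k'$. Otherwise, by \eqref{definite}, $\pi'=\pf w\chi'$ with $\chi'$ definite at all orderings. As $S(\pi')$ is empty, $w$ is totally positive. The forms $\qf{-k'}\tau$ and $\qf{-w}\chi'$ are subforms of dimension $2^{n-1}$ in the anisotropic form $\pi'\ominus\qf1$ of dimension $2^n-1$. So they have a common nonzero value, and $k'm$ is totally positive for some $m\in D(\tau)$.
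\end{proof}

\begin{lem}\label{positive}
Let $r\leq n-3$, and let $\varphi,\psi$ be anisotropic $n$-fold Pfister forms divisible by $\rho$. Then they have a common $\rho$-slot that is positive on $Y=S(\rho)\setminus(S(\varphi)\cup S(\psi))$.
\end{lem}

\begin{proof}
By Lemma~\ref{signs}(2), $\psi$ has a $\rho$-slot $c$ that is positive on $S(\varphi)\setminus S(\psi)$ and negative on $Y$. By Lemma~\ref{pair}, $\psi=\pf c\tau$ with $\rho\mid\tau\mid\varphi$. By \eqref{definite} applied to $\pf c\rho$, we also have $\psi=\pf b\chi$ with $\pf c\rho\mid\chi$ and $Y\subseteq S(\chi)$. Thus $b>0$ on $Y$.

The form $\psi\ominus\pf c\rho$ has dimension $2^n-2^{r+1}$. It contains $\tau\ominus\rho$ and $\qf{-b}\chi$, whose dimensions add up to $2^n-2^r$. So these two forms have a common value $-a\neq0$. Then $a$ is a $\rho$-slot of $\tau$, and it is positive on $Y$.
\end{proof}

Over a real field we may have to change a frame to make it good.

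\begin{prop}\label{realgood}
Let $r=n-2$ and $\psi_1+\psi_2+\psi_3\equiv0$. If $\psi_1,\psi_2,\psi_3$ have a normalized $\rho$-frame, then they have a good $\rho$-frame for the same $a$ and $L$.
\end{prop}

\begin{proof}
Write $L=F(\sqrt d)$. We use the notation of Lemma~\ref{key}, and put $a_i=aNx_i$, $a_0=aNy$ and $\mu=\pf b\rho$. Let $X$ be the set of orderings at which $d>0$. By \eqref{transfer}, the signature of a transfer is $0$ outside $X$. At an ordering in $X$ it is, up to sign, the difference of the signatures at the two extensions to $L$.

\emph{Choice of the $c_i$.} At an ordering in $X\cap S(\rho)$, put
\[I^-=\{i: b_i<0,\ a_i<0\},\qquad I^+=\{i: b_i<0,\ a_i>0\}.\]
Since $\sum\psi_i\equiv0$, the set $I^-$ has $0$ or $2$ elements. Hence $|I^+|$ is odd exactly when $b<0$. At most one of the two sets has two or more elements. If one does, let $i,j$ be its two smallest elements. Then $N(x_i/x_j)>0$, so at both extensions $x_i/x_j$ has the sign of its trace. We choose $c_1,c_2,c_3$ so that $c_ic_j\Tr(x_i/x_j)<0$ at every such ordering. The $i$th and $j$th summands of $\omega$ then have opposite signatures.

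Consequently $\qf y\omega$ has signature $0$ above $X\setminus S(\mu)$. On $S(\mu)$ we have $a_0>0$, because $\pf{a_0}\mu=0$. Above an ordering in $X\cap S(\mu)$, a single summand remains. Its index $i$ lies in $I^+$, so $N(x_iy)>0$, and $\qf y\omega$ has the same signature $\pm2^{n-1}$ at both extensions.

Thus $s_*(\qf y\omega)$ is a torsion element of $I^{n+1}F$, and so it vanishes. Lemma~\ref{key}(2) gives $\omega=\qf y\nu_L$. We can choose $c\in F^\times$ such that $\eta=\nu-\qf c\mu\in I^nF$ has signature $0$ on $X$.

\emph{The form $\omega$ is isotropic.} By the linkage hypothesis, $\eta\equiv\pi$ for an $n$-fold Pfister form $\pi$. On $X$ the signature of $\pi$ is divisible by $2^{n+1}$, so it is $0$. By Lemma~\ref{signs}(1), $\eta+\qf c\pi\in WF\cdot\pf d$. Therefore $\nu_L=\qf c(\mu-\pi)_L$. This class contains a form of dimension $3\cdot2^{n-1}-2<\dim\omega$, so $\omega$ is isotropic.

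\emph{The new frame.} The isotropic vectors of $\omega$ are Zariski dense in its cone. So there are $m_i\in D((\mu_i)_L)$ such that the elements $x_i'=c_ix_im_i$ have sum $0$. Applying $s_*$ to $\qf{m_i}(\mu_i)_L=(\mu_i)_L$ gives $\pf{Nm_i}\mu_i=0$. Hence $\psi_i=\pf{aNx_i'}\mu_i$ and $\omega=\sum_i\qf{x_i'}(\mu_i)_L$. In particular the $x_i'$ form a $\rho$-frame.

By \eqref{T}, the class $\sum_i\qf{\ell(x_i')}\psi_i$ is congruent to $\qf{\ell(y)}\kappa$ modulo $WK\cdot\pf f\rho$, where $\kappa=\pf{a_0}\nu\in I^{n+1}F$. The signature of $\kappa$ vanishes outside $S(\pf{a_0}\rho)$. It also vanishes on $X$, since there $\nu$ has signature $0$ outside $S(\mu)$ and $a_0>0$ on $S(\mu)$. By Lemma~\ref{signs}(1), $\kappa\in WF\cdot\pf{a_0,d}\rho$. Finally $\pf{a_0,d}_K=\pf{f,d}$, so the new frame is good.
\end{proof}

\begin{thm}\label{real}
Let $F$ be a real field such that $I^{n+1}F$ is torsion free and every two $n$-fold Pfister forms are linked. Then every three $n$-fold Pfister forms are linked.
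\end{thm}

\begin{proof}
Every triple is tight. Suppose that a proper triple $\varphi,\psi_1,\psi_2$ is not linked, and let $\rho$ be a common factor of largest fold $r$. Then $r\leq n-2$ and there is no common $\rho$-slot.

If $r=n-2$, Lemma~\ref{signs}(2) provides $g$ as in Proposition~\ref{step}. That proposition then contradicts Proposition~\ref{realgood}.

Let $r\leq n-3$. By Lemma~\ref{positive}, there is a common $\rho$-slot $a$ of $\varphi$ and $\psi_3$ that is positive on $Y=S(\rho)\setminus(S(\varphi)\cup S(\psi_3))$. By Lemma~\ref{signs}(2), there is a $\pf a\rho$-slot $g$ of $\varphi$ that is positive outside $S(\varphi)$. Then $-a\in D(\varphi\ominus\pf g\rho)$, and Proposition~\ref{step}(2) gives $L=F(\sqrt d)$ and a normalized $\rho$-frame $x_1,x_2,x_3$.

Consider the $(n-1)$-fold Pfister form
\[\chi=2^{n-r-3}\times\pf{a,d}\rho.\]
Every $aNx$ with $x\in L^\times$ is a $\rho$-slot of $\chi$, and $\pf f\rho\mid\chi_K$. Since $\varphi$ contains $\rho\perp\qf{-a}\pf d$, we have $S(\varphi)\subseteq S(\chi)$.

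Choose $k_1,k_2$, and put $k_3=k_1k_2$, so that $S(\pf{k_i})=S(\psi_i)$ for each $i$. Let $\psi_i'$ be the $n$-fold Pfister form with $\psi_i'\equiv\psi_i+\pf{k_i}\chi$. Then $\sum\psi_i'\equiv0$. By (F4), $\psi_i-\psi_i'\in WF\cdot\chi$, and the triples $(\psi_i)$ and $(\psi_i')$ have the same $\rho$-frames.

Moreover $S(\psi_i')=S(\psi_i)\setminus S(\chi)$, so $S(\psi_1')\setminus S(\psi_3')\subseteq Y$. By Lemma~\ref{raise}, the $x_i$ form a $\rho^+$-frame for the $\psi_i'$, where $\rho^+$ is $(n-2)$-fold and divisible by $\rho$. By Proposition~\ref{realgood}, the $\psi_i'$ have a good $\rho^+$-frame. Since $\pf f\rho\mid\chi_K$, this is a good $\rho$-frame for the $\psi_i$, which contradicts Proposition~\ref{step}(3).
\end{proof}

\section{Triple Linkage for Pfister Forms and Quaternion Algebras}

It remains to see that the condition on $I_q^{n+1}F$ is necessary. This direction is essentially due to \cite{Be} and \cite{CDL}. We include the argument of \cite{CDL}, adapted to characteristic different from $2$.

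\begin{prop}\label{necessary}
If every tight triple of $n$-fold Pfister forms over $F$ is linked, then $I_q^{n+1}F$ is torsion free.
\end{prop}

\begin{proof}
In characteristic $2$, the proofs of \cite[Theorems 3.3 and 4.4]{CDL} use only tight triples, and they give $I_q^{n+1}F=0$. Let $\chr(F)\neq2$. By theorems of Elman--Lam and Kr\"uskemper (see \cite[Section 35]{EKM}), it suffices to show that $\Phi=\pf{a,b,w}\psi$ is hyperbolic whenever $\psi$ is an $(n-2)$-fold Pfister form and $w$ is a nonzero sum of two squares.

For linked forms $\alpha,\beta$, with $\gamma$ as in (F4), put $\Sigma(\alpha,\beta)=\alpha+\beta-\gamma$. Then $\Sigma(\pf x\sigma,\pf y\sigma)=\pf{x,y}\sigma$. Consider
\[\alpha_1=\pf{a,b}\psi=\pf{-ab,a}\psi,\qquad\alpha_2=\pf{a,w}\psi,\qquad\alpha_3=\pf{b,w}\psi.\]
Since $\pf{-1,w}=0$, we have $\alpha_2+\alpha_3\equiv\alpha_{23}=\pf{-ab,w}\psi$. The form $\alpha_1$ is visibly linked to each of $\alpha_2,\alpha_3,\alpha_{23}$. So the triple is tight, and
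\[\Sigma(\alpha_1,\alpha_2)=\Sigma(\alpha_1,\alpha_3)=\Sigma(\alpha_1,\alpha_{23})=\Phi.\]
By hypothesis, $\alpha_i=\pf{x_i}\sigma$ for a common $\sigma$. Hence
\[3\Phi=\bigl(\pf{x_1,x_2}+\pf{x_1,x_3}+\pf{x_1,x_2x_3}\bigr)\sigma\in I^{n+2}F.\]
Thus $\Phi\in I^{n+2}F$, and $\Phi$ is hyperbolic by the Hauptsatz.
\end{proof}

Combining this with Theorems~\ref{nonreal} and~\ref{real}, we obtain the main results.

\begin{thm}\label{main}
For every field $F$ and every $n\geq2$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every three quadratic $n$-fold Pfister forms over $F$ are linked.
\item[(2)] Every two quadratic $n$-fold Pfister forms over $F$ are linked, and $I_q^{n+1}F$ is torsion free. \qed
\end{enumerate}
\end{thm}

\begin{thm}\label{maintight}
For every nonreal field $F$ and every $n\geq2$, we have $I_q^{n+1}F=0$ if and only if every tight triple of quadratic $n$-fold Pfister forms over $F$ is linked. \qed
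\end{thm}

By Lemma~\ref{insep}, both theorems remain true if linkage of triples is read as ``separable or inseparable linkage'', as in \cite{CDL}. The nonreal fields satisfying (2) are the top-$n$-linked fields of \cite{Da}, where many examples are given.

\begin{cor}
Every three quaternion algebras over a field $F$ are linked if and only if $\tilde u(F)\leq4$. In particular, if $\chr(F)=2$, this holds if and only if $u(F)\leq4$.
\end{cor}

\begin{proof}
Suppose that $\tilde u(F)\leq4$. Albert forms are $6$-dimensional and totally indefinite, so they are isotropic, and every two quaternion algebras are linked. An anisotropic torsion form in $I_q^3F$ has dimension at most $4$, so it is zero by the Hauptsatz. Now apply Theorem~\ref{main}. The converse is \cite[Corollary 5.8]{Be} and \cite[Corollary 4.5]{CDL}.
\end{proof}

In Theorem~\ref{main}, three cannot be replaced by four. For $n=2$, counterexamples are $\mathbb C(x,y)$ \cite{CT} and $k((x))((y))$ with $k$ algebraically closed of characteristic $2$ \cite[Section 2]{Ch}. The second field also has three quaternion algebras that are not inseparably linked, so linkage in (1) cannot be strengthened to inseparable linkage.

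For real fields, our proof uses the linkage of all pairs in order to control signs. We have not settled whether Theorem~\ref{maintight} has a real analogue.

\begin{ques}
Let $F$ be a real field with $I^{n+1}F$ torsion free. Is every tight triple of $n$-fold Pfister forms over $F$ linked?
\end{ques}

\end{document}
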